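\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\def\nn{\nonumber}
\def\up{\upsilon}
\def\cD{{\cal D}}
\def\tr{{\rm tr}\,}

\numberwithin{equation}{section}

\title{\bf \Large Dynamical realizations of the extended Lifshitz group\\ with positive energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For any dynamical exponent $z\neq0$ and in any dimension, Lagrangian models
invariant under the Lifshitz group, Galilei boosts, all accelerations and
special conformal transformations are constructed in mechanics, hydrodynamics,
and field theory. They are of second order in time and have positive energy,
and the continuum actions are local. For $z\neq1$, the fluid is unique in a
natural class, and for all $z\neq 0$ its initial value problem is well posed. The
accelerations act as gauge symmetries, so that the total momentum vanishes.
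We prove that, for $z\neq1$, boosts and positive energy force it to vanish, and
we also build higher derivative fluids in which no charge vanishes.
\end{abstract}

\thispagestyle{empty}
\newpage
\setcounter{page}{1}

\section{Introduction}\label{Sec1}

The anisotropic scaling $t'=\lambda^zt$, $x'_i=\lambda^{\frac12}x_i$, together
with translations and rotations, generates the Lifshitz group (see the review
\cite{MT15}). We normalize the dynamical exponent as in \cite{AG22,Sne23}, so
that the Schr\"odinger case is $z=1$. Adding Galilei boosts and constant
accelerations up to an order $N$, one obtains the extended Lifshitz group. At
finite $N$, a special conformal transformation can be included only for
$z=\frac1N$. This gives the $\ell$-conformal Galilei group with
$\ell=\frac{1}{2z}$ \cite{Hen97,NOR97}.

These groups describe anisotropic critical points and enter nonrelativistic
holography \cite{MT15}. Yet it is hard to combine boosts with a generic $z$ in a
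dynamical system. No-go theorems are known for perfect fluids \cite{BHOSV} and
for quantum theories with finitely many fields \cite{GP18}. The Euler equations
with a suitable equation of state are invariant under both boosts and scaling
\cite{Gal22b}, but they lack a dilatation charge (see the discussion in
\cite{Sne23}). Massless Galilean particles and the darkon fluid of Stichel and
Zakrzewski \cite{SZ09,SZ10} have such a charge, and the darkon fluid even admits
arbitrary time-dependent translations, but their energy is not positive.

The closest earlier work is that of Snegirev \cite{Sne23}. Using the conformal
compensator $\rho(t)$ of \cite{AG22}, he obtained closed systems with the
Lifshitz symmetry for arbitrary $z$, among them a Hamiltonian fluid with a
conserved dilatation charge. That fluid is nonlocal, because $\rho(t)$ is driven
by an integral over all space, and it gives up the boosts. The extended group
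was realized only for a single particle, by means of higher derivatives. Its
realization in hydrodynamics and field theory was left as an open problem, as
was the thermodynamic meaning of $\rho$. For the discrete values
$z=\frac{1}{2\ell}$, fluid equations with accelerations are available
\cite{Gal22a}. Their Hamiltonian and Lagrangian forms were found for
half-integer $\ell$ \cite{Sne23a,Sne24}, and exact solutions were given recently
in \cite{Gal26}. For $\ell>\frac12$, these equations contain higher time
derivatives and the known Hamiltonians are indefinite.

Our aim is to remove these restrictions. The main result is that, for every
$z\neq0$ and in every spatial dimension $d$, there are local Lagrangian models
of second order in time and with positive energy, which are invariant under the
extended Lifshitz group for all $N$ at once and under special conformal
transformations as well. Their total momentum vanishes identically, and we show
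that this cannot be avoided. All considerations are classical.

In Sect.~\ref{Sec2}, we determine which vector charges are compatible with an
energy bounded from below. A local conformal mode is introduced in
Sect.~\ref{Sec3}, and Sect.~\ref{Sec4} illustrates the construction in many-body
mechanics.

Sect.~\ref{Sec5} contains the fluid model, its conserved charges and a
uniqueness statement. In Sect.~\ref{Sec6}, we prove that its initial value
problem is well posed and obtain global and explicit solutions.

In Sect.~\ref{Sec7}, local fluids with nonvanishing vector charges are built for
all $z\neq0$ and $N$. Field theory is treated in Sect.~\ref{Sec8}, and open
questions are collected in Sect.~\ref{Sec9}.

\section{Extended Lifshitz algebra and positivity of energy}\label{Sec2}

Consider the operators
\begin{eqnarray*}
H=i\partial_t,\quad D=izt\partial_t+\frac i2x_i\partial_i,\quad
C^{(n)}_i=it^n\partial_i,\quad K=it^2\partial_t+\frac izt\,x_i\partial_i,
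\end{eqnarray*}
where $i=1,...,d$ and $n=0,...,N$. Along with the rotations $M_{ij}$, the first
three span the extended Lifshitz algebra
\begin{eqnarray}\label{alg}
[H,D]=izH,\quad [H,C^{(n)}_i]=inC^{(n-1)}_i,\quad
[D,C^{(n)}_i]=i\left(zn-\tfrac12\right)C^{(n)}_i.
\end{eqnarray}
The special conformal generator obeys
\begin{eqnarray}\label{algK}
[H,K]=\tfrac{2i}{z}D,\quad [D,K]=izK,\quad
[K,C^{(n)}_i]=i\left(n-\tfrac1z\right)C^{(n+1)}_i.
\end{eqnarray}
For $N=\infty$, these relations close for any $z$ and define a subalgebra of the
infinite-dimensional conformal Galilei algebra of \cite{DH09}. We denote by
$G_z$ the group of transformations
\begin{eqnarray}\label{Gz}
t'=f(t),\qquad x'_i=\dot f^{\frac{1}{2z}}R_{ij}x_j+a_i(t),
\end{eqnarray}
where $f$ is fractional linear with $\dot f>0$, $R\in SO(d)$ is constant, and
$a_i(t)$ are arbitrary smooth functions. It contains the extended Lifshitz group
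for every $N$.

Suppose that $H$, $D$, $C^{(n)}_i$, with $N\geq1$, are functions on a phase space
whose Poisson brackets reproduce the extended Lifshitz algebra, without the
factors of $i$, up to additive constants. Shifting the charges by constants, we
arrange that $\{H,C^{(n)}_i\}=nC^{(n-1)}_i$ holds exactly for $n\geq1$. Suppose
also that finite boosts and accelerations act on the phase space, i.e. that the
flows of $C^{(n)}_i$ are complete. Then the following is true.

{\it If $H$ is bounded from below, then $C^{(n)}_i\equiv0$ for $n\leq N-2$, and
also $C^{(N-1)}_i\equiv0$ unless $z(2N-1)=1$. In particular, the momentum
$C^{(0)}_i$ vanishes identically unless $N=1$ and $z=1$.}

To prove it, fix the index $i$ and omit it. For $n\leq N-1$, denote the constant
$\{C^{(n)},C^{(n+1)}\}$ by $m_n$. Along the flow of $C^{(n+1)}$ with parameter
$s$, the energy changes as
\begin{eqnarray*}
H(s)=H+(n+1)\left(sC^{(n)}+\tfrac12s^2m_n\right).
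\end{eqnarray*}
If $m_n=0$, this is bounded from below only when $C^{(n)}\equiv0$, as in the
familiar case of the massless Galilei group. For $n\leq N-2$, the Jacobi
identity for $H$, $C^{(n)}$, $C^{(n+2)}$ reads
\begin{eqnarray*}
n\{C^{(n-1)},C^{(n+2)}\}+(n+2)m_n=0.
\end{eqnarray*}
At $n=0$ it gives $m_0=0$, hence $C^{(0)}\equiv0$. If $C^{(n-1)}\equiv0$, it gives
$m_n=0$, hence $C^{(n)}\equiv0$. Induction proves the first claim. The second
follows from the Jacobi identity for $D$, $C^{(N-1)}$, $C^{(N)}$, which is
\begin{eqnarray}\label{mass}
\left(z(2N-1)-1\right)m_{N-1}=0.
\end{eqnarray}

Eq. (\ref{mass}) also explains the difficulty with the fluid of \cite{Gal22b}.
There $m_0$ is, up to a sign, the total mass, which is a nonzero Casimir function
of the standard Poisson bracket. Hence no dilatation charge obeying (\ref{alg})
exists for $z\neq1$. One may instead let the mass transform under dilatations,
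but this leads to a larger algebra (see e.g. \cite{GP18}), which we do not
consider.

Thus, for $z\neq1$, one must choose between positive energy and nonvanishing
momentum. Both options are realized below.

\section{Local conformal mode}\label{Sec3}

Let a fluid be described by the positions $x_i(t,y)$ of its particles. The labels
$y_a$ range over a bounded connected domain $\Omega\subset\mathbb R^d$ with smooth
boundary and are chosen so that $dy$ counts the particles. The density and the
velocity are
\begin{eqnarray*}
\varrho=J^{-1},\qquad \up_i=\dot x_i,\qquad\mbox{where}\qquad J=\det F>0,\qquad
F_{ia}=\frac{\partial x_i}{\partial y_a}.
\end{eqnarray*}
Then $dy=\varrho\,dx$, the continuity equation holds identically, and the time
derivative at fixed $y$ is the material derivative
$\cD=\partial_t+\up_i\partial_i$. We split the velocity gradient
$A=\dot FF^{-1}$ into expansion, shear and vorticity,
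\begin{eqnarray*}
A_{ij}=\partial_j\up_i=\frac{\theta}{d}\delta_{ij}+\sigma_{ij}+\omega_{ij},
\end{eqnarray*}
with $\sigma$ symmetric traceless and $\omega$ antisymmetric. For matrices we
write $A:B=A_{ij}B_{ij}$.

Under (\ref{Gz}), one has $F'=\dot f^{\frac1{2z}}RF$ and $\cD'=\dot f^{-1}\cD$.
With $w=\ddot f/\dot f$, this gives
\begin{eqnarray}\label{laws}
&&\varrho'=\dot f^{-\frac{d}{2z}}\varrho,\qquad
\theta'=\dot f^{-1}\left(\theta+\tfrac{d}{2z}w\right),\nn\\
&&\sigma'=\dot f^{-1}R\sigma R^T,\qquad \omega'=\dot f^{-1}R\omega R^T.
\end{eqnarray}
The functions $a_i(t)$ have dropped out.

In the coset construction, the compensator is $\rho=e^{\frac{zu}{2}}$, where $u$
accompanies the dilatation generator \cite{Sne23}. In a fluid, $u$ is tied to the
density by $\varrho=e^{-\frac{d}{2}u}$ \cite{Gal22b}. Combining the two, we define
the local conformal mode
\begin{eqnarray}\label{mode}
\rho=\varrho^{-\frac zd},\qquad \rho'=\dot f^{\frac12}\rho,\qquad
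\cD\rho=\frac zd\,\theta\rho.
\end{eqnarray}
It is a power of the volume per particle and adds no degree of freedom. By
(\ref{laws}) and (\ref{mode}), the forms
\begin{eqnarray}\label{inv}
\rho^{-2}dt,\qquad \rho^2\,\sigma:\sigma\,dt,\qquad \rho^2\,\omega:\omega\,dt
\end{eqnarray}
are invariant under $G_z$. A fractional linear function obeys
$\dot w=\frac12w^2$, so that, as in conformal mechanics \cite{DFF},
\begin{eqnarray}\label{quasi}
(\cD'\rho')^2dt'=\left(\cD\rho+\tfrac12w\rho\right)^2dt
=\left[(\cD\rho)^2+\cD\left(\tfrac12w\rho^2\right)\right]dt.
\end{eqnarray}

\section{Many-body mechanics with the extended Lifshitz symmetry}\label{Sec4}

For finitely many particles $x^k_i$, $k=1,...,n$, the size of the system replaces
the volume per particle. Let $X_i$ be the center of mass, and set
\begin{eqnarray*}
r^2=\sum_k|x^k-X|^2,\qquad e^k_i=\frac{x^k_i-X_i}{r},\qquad \rho=r^z.
\end{eqnarray*}
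Under (\ref{Gz}), $\rho'=\dot f^{\frac12}\rho$, while $e^k$ is only rotated. In view
of (\ref{quasi}), the action
\begin{eqnarray}\label{Smech}
S=\frac12\int dt\left(\dot\rho^2+c\rho^2\dot e^k_i\dot e^k_i-\frac{U(e)}{\rho^2}\right)
\end{eqnarray}
is $G_z$-invariant up to a boundary term for any rotation invariant $U$. The
energy
\begin{eqnarray*}
H=\frac12\left(\dot\rho^2+c\rho^2\dot e^k_i\dot e^k_i+\frac{U(e)}{\rho^2}\right)
\end{eqnarray*}
is positive for $c>0$, $U>0$. An example is
$U/\rho^2=g\sum_{k<l}|x^k-x^l|^{-2z}$. At $z=c=d=1$, it gives the relative motion
in the Calogero model.

Put $I=\rho^2$. The equation of motion for $\rho$ is equivalent to $\ddot I=4H$,
so that
\begin{eqnarray}\label{DK}
D=z\left(tH-\tfrac14\dot I\right),\qquad K=t^2H-\tfrac12t\dot I+\tfrac12I
\end{eqnarray}
are conserved. Since $\dot\rho$ is the momentum conjugate to $\rho$, one has
\begin{eqnarray}\label{IH}
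\{I,H\}=\dot I,\qquad \{\dot I,H\}=4H,\qquad \{I,\dot I\}=4I,
\end{eqnarray}
and these imply
\begin{eqnarray}\label{sl2}
\{H,D\}=zH,\qquad \{H,K\}=\tfrac2zD,\qquad \{D,K\}=zK.
\end{eqnarray}
The action does not involve $X_i$, so all $C^{(n)}_i$ vanish.

The many-body models of \cite{Sne23} use the same potential but need $\rho$ as an
extra variable. Here it is built from the particle positions, and boosts and $K$
survive for every $z$. In the variables $(\rho,e)$, the action (\ref{Smech}) has
the standard radial-angular form of conformal mechanics \cite{HKLN}. Its kinetic
term couples all the particles to each other. In a fluid, the same mechanism
works locally.

\section{Fluid equations with the extended Lifshitz symmetry}\label{Sec5}

Consider the action
\begin{eqnarray}\label{S}
S=\int dtdx\,\varrho L,\qquad
L=\frac12\left((\cD\rho)^2+\rho^2\Sigma-\frac{g}{\rho^2}\right),\qquad
\Sigma=c_1\,\sigma:\sigma+c_2\,\omega:\omega,
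\end{eqnarray}
where $c_1,c_2,g$ are positive constants. In terms of the density and the
velocity, it reads
\begin{eqnarray*}
S=\frac12\int dtdx\left[\varrho^{1-\frac{2z}{d}}
\left(\frac{z^2}{d^2}\theta^2+\Sigma\right)-g\varrho^{1+\frac{2z}{d}}\right].
\end{eqnarray*}
Because $\varrho\,dx=dy$ is invariant, (\ref{inv}) and (\ref{quasi}) show that $S$
is $G_z$-invariant up to a boundary term in time. The inertia of this fluid
resides in its deformations. Density-dependent kinetic terms of this type occur,
next to the usual one, in the Green--Naghdi equations and related models (see
\cite{BM18} and references therein).

The form of (\ref{S}) is already fixed by a small part of $G_z$.

{\it Let $z\neq0,1$. Let $L(\varrho,\up,A)$ be an $O(d)$ scalar which is a
polynomial of degree at most two in $(\up,A)$. Suppose that $L\,dt$ is dilatation
invariant and that $\int dtdy\,L$ is boost invariant up to boundary terms. Then,
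up to a total derivative, $L$ is a linear combination of the four terms in
(\ref{S}). In particular, the action is invariant under all of $G_z$.}

Indeed, $O(d)$ invariance gives
\begin{eqnarray*}
L=\tfrac12m\,\up_i\up_i+b_0\theta^2+b_1\,\sigma:\sigma+b_2\,\omega:\omega+b_3\theta-U,
\end{eqnarray*}
with coefficients depending on $J$. Dilatation invariance requires
$b_0,b_1,b_2\propto\rho^2$, $U\propto\rho^{-2}$,
$m\propto\rho^{\frac{2(z-1)}{z}}$, and a constant $b_3$. The term
$b_3\theta=\cD(b_3\ln J)$ is a total derivative. An infinitesimal boost with
parameter $\beta_i$ changes the action by $\int dtdy\,m\beta_i\up_i$, so the
Euler--Lagrange expression of this functional must vanish identically:
\begin{eqnarray*}
m_J\theta\beta_i+\partial_i\left(m_J\beta_j\up_j\right)=0,\qquad m_J=\frac{dm}{dJ}.
\end{eqnarray*}
At a point where $\up_i=0$ and $A_{ij}=\delta_{ij}$, this is $(d+1)m_J\beta_i=0$.
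Hence $m$ is constant, and for $z\neq1$ the scaling law forces $m=0$. This proves
the statement.

To derive the equations of motion, we regard $L$ as a function of $J$ and $A$ and
introduce
\begin{eqnarray*}
\Pi_{ij}&=&\frac{\partial L}{\partial A_{ij}}
=\rho^2\left(\frac{z^2}{d^2}\theta\delta_{ij}+c_1\sigma_{ij}+c_2\omega_{ij}\right),\\
E&=&\Pi:A-L=\frac12\left((\cD\rho)^2+\rho^2\Sigma+\frac{g}{\rho^2}\right).
\end{eqnarray*}
They satisfy $J\partial_JL=\frac{2z}{d}E$ and $\tr\Pi=z\rho\cD\rho$. Let
$\delta x_i=\xi_i$ and $B_{ij}=\partial_j\xi_i$. Then $\delta F=BF$,
$\delta J=J\,\tr B$ and $\delta A=\cD B+BA-AB$. Integration by parts in time yields
\begin{eqnarray}\label{var}
\delta S=-\int dtdx\,T:B,\qquad
T=\varrho\left(\cD\Pi+[A^T,\Pi]-\frac{2z}{d}E\,{\bf 1}\right).
\end{eqnarray}
The equations of a fluid body with a free surface are therefore
\begin{eqnarray}\label{eom}
\partial_t\varrho+\partial_i(\varrho\up_i)=0,\qquad \partial_jT_{ij}=0,\qquad
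T_{ij}\nu_j=0\quad\mbox{on the surface},
\end{eqnarray}
where $\nu_j$ is the normal. Using $[A^T,\Pi]=(c_1+c_2)\rho^2[\sigma,\omega]$, one
finds the stress tensor explicitly:
\begin{eqnarray}\label{T}
\frac{T}{\varrho}=\frac zd\,\rho\left(\cD^2\rho-\rho\Sigma-\frac{g}{\rho^3}\right){\bf 1}
+\cD\left(\rho^2(c_1\sigma+c_2\omega)\right)+(c_1+c_2)\rho^2[\sigma,\omega].
\end{eqnarray}
Its static part is $-p\,{\bf 1}$ with
\begin{eqnarray}\label{eos}
p=\frac{zg}{d}\,\varrho^{1+\frac{2z}{d}},
\end{eqnarray}
which is the equation of state used in \cite{Sne23}.

The conservation laws follow from the identity $\int dx\,T_{ij}\partial_j\xi_i=0$,
which holds on solutions for every $\xi_i$. First take $\xi_i=\up_i$. Since
$[A^T,\Pi]:A=0$ and $\cD E=\cD\Pi:A-\frac{2z}{d}E\theta$, the energy
\begin{eqnarray}\label{H}
H=\frac12\int dx\,\varrho\left((\cD\rho)^2+\rho^2\Sigma+\frac{g}{\rho^2}\right)>0
\end{eqnarray}
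is conserved. Next take $\xi_i=x_i$. From
$\tr T=\varrho\left(\frac z2\cD^2(\rho^2)-2zE\right)$ one gets
\begin{eqnarray}\label{vir}
\ddot I=4H,\qquad I=\int dx\,\varrho\rho^2=\int dx\,\varrho^{1-\frac{2z}{d}}.
\end{eqnarray}
So the charges $D$ and $K$ in (\ref{DK}) are conserved with this $I$. Finally,
take $\xi_i$ to be a rigid rotation. As $[\sigma,\omega]$ is symmetric, this gives
the conserved angular momentum
\begin{eqnarray*}
M_{ij}=\int dx\,\varrho\,(\Pi_{ji}-\Pi_{ij})=-2c_2\int dx\,\varrho\rho^2\omega_{ij}.
\end{eqnarray*}

The momentum conjugate to $x_i(y)$ is the functional
$\langle P,\xi\rangle=\int dx\,\varrho\,\Pi_{ij}\partial_j\xi_i$. It vanishes on
constant $\xi_i$, so $C^{(n)}_i=0$, in agreement with Sect.~\ref{Sec2}. Moreover,
$\dot I=\frac2z\langle P,x\rangle$, and $I$ is homogeneous of degree $2z$ in
$x_i(y)$. Hence $\{I,\dot I\}=4I$. Together with (\ref{vir}), this gives (\ref{IH})
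and thus the algebra (\ref{sl2}). The charges $M_{ij}$ generate rotations of
$x_i(y)$ and commute with $H$, $D$, $K$.

In contrast with the Hamiltonian fluid of \cite{Sne23}, the equations (\ref{eom})
are local, contain no extra variable, and keep the boosts. For
$z=\frac1{2\ell}$, they realize the $\ell$-conformal Galilei group, with integer
or half-integer $\ell$, using one material derivative of the velocity instead of
the $2\ell$ in \cite{Gal22a,Sne23a,Sne24}. The theorem of \cite{BHOSV} does not
apply, because the stress (\ref{T}) is not that of a perfect fluid.

\section{Solutions to the fluid equations}\label{Sec6}

The equations (\ref{eom}) lack the usual term $\varrho\cD\up_i$, so one has to
check that they determine the motion. Fix $0<\epsilon<1$, and let
$C^{k,\epsilon}$ denote the H\"older spaces.

{\it Let $x(0,\cdot)$ and $\dot x(0,\cdot)$ belong to
$C^{2,\epsilon}(\bar\Omega,\mathbb R^d)$, the former being an orientation
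preserving embedding. Then (\ref{eom}) has a solution of the same class on an
interval $|t|<t_*$. It is unique up to $x_i\to x_i+a_i(t)$ and, once the center
of mass is fixed, depends smoothly on the data.}

We follow the method of Ebin and Marsden \cite{EM70}, which was applied to
density-dependent metrics in \cite{BM18}. In the variables $y$,
\begin{eqnarray*}
L=\tfrac12G^{ab}_{ij}(F)\dot F_{ia}\dot F_{jb}-\tfrac12gJ^{-\frac{2z}{d}},
\end{eqnarray*}
where $G$ is smooth for $\det F>0$. It is positive definite, because $z\neq0$ and
$c_1,c_2>0$. The Euler--Lagrange equations and the natural boundary conditions,
which are equivalent to (\ref{eom}), have the form
\begin{eqnarray}\label{ell}
\frac{\partial}{\partial y_a}\left(G^{ab}_{ij}\frac{\partial\ddot x_j}{\partial y_b}+\Gamma^a_i\right)=0,
\qquad
\nu_a\left(G^{ab}_{ij}\frac{\partial\ddot x_j}{\partial y_b}+\Gamma^a_i\right)\bigg|_{\partial\Omega}=0,
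\end{eqnarray}
with $\Gamma$ a smooth function of $F$ and $\dot F$. We use $a_i(t)$ to impose
$\int dy\,x_i=0$ and introduce the Banach spaces of vector-valued functions
\begin{eqnarray*}
{\cal X}&=&\Big\{\xi\in C^{2,\epsilon}(\bar\Omega):\ \int_\Omega\xi=0\Big\},\\
{\cal Y}&=&\Big\{(\eta,\zeta)\in C^{0,\epsilon}(\bar\Omega)\times C^{1,\epsilon}(\partial\Omega):\
\int_\Omega\eta=\int_{\partial\Omega}\zeta\Big\}.
\end{eqnarray*}
The orientation preserving embeddings form an open set ${\cal O}\subset{\cal X}$.
For $x\in{\cal O}$, define the bounded operator
\begin{eqnarray*}
\Lambda_x:{\cal X}\to{\cal Y},\qquad
\Lambda_x\xi=\left({\rm div}(G\,\partial_y\xi),\ \nu\cdot G\,\partial_y\xi\right).
\end{eqnarray*}
By the Poincar\'e inequality and the Lax--Milgram lemma, the equation
$\Lambda_x\xi=(\eta,\zeta)$ has a unique weak solution of zero mean for every
$(\eta,\zeta)\in{\cal Y}$. We now use Schauder regularity for the conormal problem
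\cite{ADN,Mor}: if the coefficients $G$ are of class $C^{1,\epsilon}$ and uniformly
positive definite, a weak solution with data in ${\cal Y}$ belongs to
$C^{2,\epsilon}(\bar\Omega)$. Thus $\Lambda_x$ is bijective, and hence an
isomorphism. The pair $({\rm div}\,\Gamma,\nu\cdot\Gamma)$ lies in ${\cal Y}$ by the
divergence theorem, so (\ref{ell}) becomes
\begin{eqnarray*}
\ddot x=-\Lambda_x^{-1}\left({\rm div}\,\Gamma,\ \nu\cdot\Gamma\right).
\end{eqnarray*}
Composition with a smooth function is a smooth map on $C^{1,\epsilon}$, and
inversion of operators is smooth. The right-hand side is therefore a smooth map
${\cal O}\times{\cal X}\to{\cal X}$, and the Picard--Lindel\"of theorem completes the
proof.

The special conformal symmetry turns local solutions into global ones, as it does
for the monatomic gas \cite{Ser97}. Applying (\ref{Gz}) with $f=\frac{t}{1-ht}$ to
the solution above, one obtains the solution
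\begin{eqnarray}\label{glob}
x^h_i(t,y)=(1+ht)^{\frac1z}\,x_i\left(\frac{t}{1+ht},y\right).
\end{eqnarray}
For $h>1/t_*$, it is defined for all $t\geq0$. Its initial density is unchanged,
and its initial velocity is $\up_i+\frac hzx_i$. We arrive at the following
conclusion.

{\it Any initial data as above, after adding the flow $\frac hzx_i$ with
sufficiently large $h$, give a solution for all $t\geq0$. At late times it behaves
as $(ht)^{\frac1z}x_i(1/h,y)$.}

In two cases the equations can be integrated. For $d=1$, (\ref{eom}) implies
$T=0$, so that $\cD^2\rho=g\rho^{-3}$ for each fluid particle. The general
solution is
\begin{eqnarray}\label{sol}
\rho^2=(\rho_0+\pi_0t)^2+\frac{g\,t^2}{\rho_0^2},\qquad
x=a(t)+\int^y dy\,\rho^{\frac1z},
\end{eqnarray}
where $\rho_0(y)>0$ and $\pi_0(y)$ are arbitrary. It is regular for all $t$. In
the Euler picture, $T=0$ reads
\begin{eqnarray*}
\partial_t\partial_x\up+\up\,\partial_x^2\up+z(\partial_x\up)^2=\frac gz\,\varrho^{4z}.
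\end{eqnarray*}
This one-dimensional equation is known. For the pair $(\up,\varrho^{2z})$, it is
the generalized Hunter--Saxton system \cite{Wun10} without its nonlocal term, and
its reduction to the Ermakov--Pinney equation is due to Sarria \cite{Sar13}.

For any $d$, consider a homogeneous flow $x_i=F_{ia}(t)y_a$. Then $T$ is constant
in space, and the boundary condition gives $T=0$. Put $\hat\sigma=\rho^2\sigma$,
$\hat\omega=\rho^2\omega$, $\tau=\int_0^t\rho^{-2}dt$ and $\gamma=c_2/c_1$. The three
irreducible parts of (\ref{T}) give
\begin{eqnarray*}
\frac{d\hat\omega}{d\tau}=0,\qquad
\frac{d\hat\sigma}{d\tau}=(1+\gamma)[\hat\omega,\hat\sigma],\qquad
\ddot\rho=\frac{\hat g}{\rho^3},
\end{eqnarray*}
where $\hat g=g+c_1\hat\sigma:\hat\sigma+c_2\hat\omega:\hat\omega$ is constant by the
first two equations. So $\rho$ is given by (\ref{sol}) with $g\to\hat g$, and
\begin{eqnarray}\label{aff}
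F=\rho^{\frac1z}\,e^{(1+\gamma)\tau\hat\omega}\,
e^{\tau(\hat\sigma_0-\gamma\hat\omega)}F_0,\qquad \det F_0=1,
\end{eqnarray}
with $\hat\sigma_0=\hat\sigma(0)$, as one checks by computing $\dot FF^{-1}$. The
product of exponentials is the known geodesic of an invariant metric on the
linear group (see e.g. \cite{MN16}). Thus the conformal mode $\rho(t)$ of
\cite{Sne23} appears as the homogeneous mode of the fluid, with shear and
vorticity contributing to its coupling constant.

\section{Fluid equations with nonvanishing vector charges}\label{Sec7}

Let us turn to the second option of Sect.~\ref{Sec2}. We fix $N\geq0$, insert the
local mode (\ref{mode}) into the one-particle action of \cite{Sne23}, and add the
result to (\ref{S}):
\begin{eqnarray}\label{SN}
S_N=S+\frac\mu2\int dtdx\,\varrho\rho^{\alpha}\,\cD^N\up_i\,\cD^N\up_i,\qquad
\alpha=\frac{2\left(z(2N+1)-1\right)}{z},
\end{eqnarray}
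with $\mu>0$. The new term is unchanged by polynomials $a_i(t)$ of degree at most
$N$. Under $t'=\lambda^zt$, $x'_i=\lambda^{\frac12}x_i$, its weight is
$z+\frac{z\alpha}{2}+1-2z(N+1)=0$. So $S_N$ is invariant under the extended
Lifshitz group. With $W_i=\mu\rho^\alpha\cD^N\up_i$, the variation used in
(\ref{var}) gives
\begin{eqnarray}\label{eomN}
(-1)^N\varrho\,\cD^{N+1}W_i=\partial_j\left(T_{ij}
-\frac{z\alpha}{2d}\,\varrho\,W_k\cD^N\up_k\,\delta_{ij}\right).
\end{eqnarray}

For $N\geq1$, introduce the Ostrogradsky variables $q^{(k)}_i=\cD^kx_i$,
$k=0,...,N$, and their canonical momenta $P^{(k)}_i$. The Hamiltonian is
\begin{eqnarray*}
H=\int dy\left(\sum_{k=0}^{N-1}P^{(k)}_iq^{(k+1)}_i
+\frac{P^{(N)}_iP^{(N)}_i}{2\mu\rho^\alpha}-L\right),
\end{eqnarray*}
and Hamilton's equations give $P^{(N)}_i=W_i$. For $N=0$, it is the positive
functional $H=\int dy\left(\frac\mu2\rho^\alpha\up_i\up_i+E\right)$, expressed through
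the momentum. In both cases the remaining charges are
\begin{eqnarray}\label{chN}
C^{(n)}_i&=&\sum_{k=0}^n\frac{n!}{(n-k)!}\,t^{n-k}\int dy\,P^{(k)}_i,\nn\\
D&=&zHt-\sum_{k=0}^N\left(\tfrac12-kz\right)\int dy\,P^{(k)}_iq^{(k)}_i,\\
M_{ij}&=&\sum_{k=0}^N\int dy\left(q^{(k)}_iP^{(k)}_j-q^{(k)}_jP^{(k)}_i\right).\nn
\end{eqnarray}

Indeed, $L$ and $\rho$ depend on $q^{(0)}$, $q^{(1)}$ only through their gradients.
Therefore $\frac{d}{dt}\int dy\,P^{(k)}=-\int dy\,P^{(k-1)}$, with $P^{(-1)}=0$. It
follows that $C^{(n)}_i$ is conserved and
$\{H,C^{(n)}_i\}=\partial_tC^{(n)}_i=nC^{(n-1)}_i$. The sum in $D$ generates the
scaling in which $q^{(k)}$ and $P^{(k)}$ have the weights $\pm(\frac12-kz)$. Each
term in $H$ has weight $-z$, so $D$ is conserved and $\{H,D\}=zH$. At $t=0$, one
has $C^{(n)}_i=n!\int dy\,P^{(n)}_i$. These are independent commuting functions,
and $\{D,C^{(n)}_i\}=(zn-\frac12)C^{(n)}_i$. Thus the charges form the algebra
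(\ref{alg}), and none of the vector charges vanishes identically. For $N\geq1$, the
energy is unbounded from below, as Sect.~\ref{Sec2} requires.

The same formulas hold if the velocity gradients are omitted from $L$, in which
case $T_{ij}=-p\,\delta_{ij}$. Two special cases are then familiar. For
$z=\frac{1}{2N+1}$, one has $\alpha=0$, and (\ref{eomN}) is the $\ell$-conformal fluid
of \cite{Gal22a,Sne24} with $\ell=N+\frac12$, up to the sign and normalization of the
pressure. For $N=0$ and $\mu=1$, one finds
\begin{eqnarray*}
\varrho\,\cD(\rho^\alpha\up_i)=-\partial_i\left(p+\frac{z-1}{d}\,\varrho\rho^\alpha\up_j\up_j\right).
\end{eqnarray*}
This is a local counterpart of the fluid in \cite{Sne23}, and it belongs to the
class of perfect fluids without boosts described in \cite{BHOSV}. The family
(\ref{SN}) extends both to all $z\neq0$ and $N$.

\section{Dynamical realizations of the extended Lifshitz group in field theory}\label{Sec8}

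Now let $\varrho(t,x)>0$ be an unconstrained scalar field, and let $\up_i(t,x)$ be
an auxiliary field, similar to the shift vector in Ho\v rava gravity \cite{Hor09}.
They are assumed to transform under (\ref{Gz}) as a density and a velocity, so
(\ref{laws}) remains valid. We keep the notation $\rho=\varrho^{-\frac zd}$ and
discard surface terms throughout this section.

The continuity equation is no longer imposed. Its violation is measured by a
field $\chi$, which we use to modify the derivative of $\rho$:
\begin{eqnarray*}
\chi=\theta+\cD\ln\varrho,\qquad \hat\cD\rho=\cD\rho+\tfrac12\chi\rho.
\end{eqnarray*}
From (\ref{laws}) one finds
\begin{eqnarray*}
\chi'=\dot f^{-1}\chi,\qquad
\hat\cD'\rho'=\dot f^{-\frac12}\left(\hat\cD\rho+\tfrac12w\rho\right),
\end{eqnarray*}
while the vector $\varrho^{-\frac1d}\partial_i\ln\varrho$ is only rotated. Consider the
action
\begin{eqnarray}\label{Sf}
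S&=&\int dt\,({\cal T}-{\cal V}),\nn\\
{\cal T}&=&\frac12\int dx\,\varrho\left((\hat\cD\rho)^2+\rho^2(c_0\chi^2+\Sigma)\right),\\
{\cal V}&=&\frac12\int dx\,\frac{\varrho}{\rho^2}
\left(g+\kappa\,\varrho^{-\frac2d}\,\partial_i\ln\varrho\,\partial_i\ln\varrho\right),\nn
\end{eqnarray}
where $c_0,\kappa>0$ and $g\geq0$. All terms except the first are strictly
invariant under $G_z$. For the first, we use the identity
\begin{eqnarray}\label{id}
2\varrho\rho\,\hat\cD\rho=\partial_t(\varrho\rho^2)+\partial_i(\varrho\rho^2\up_i).
\end{eqnarray}
Together with $\dot w=\frac12w^2$, it shows that the action changes by the boundary
term $\frac14\int dt\,\frac{d}{dt}(wI)$, where $I=\int dx\,\varrho\rho^2$.

The charges follow from two variations. First, let $t'=t+\varepsilon(t)$ at fixed
$x_i$, with $\varrho$ a scalar and $\up_i$ a velocity. Then
$\delta S=-\int dt\,\dot\varepsilon\,({\cal T}+{\cal V})$, so the energy
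\begin{eqnarray*}
H={\cal T}+{\cal V}\geq0
\end{eqnarray*}
is conserved. Second, let $x'_i=e^{\frac{\varepsilon(t)}{2z}}x_i$ at fixed $t$. Then
$\rho'=e^{\frac\varepsilon2}\rho$, while $\varrho\,dx$, $\chi$ and $\Sigma$ are
unchanged. By (\ref{id}), $\delta S=\int dt\,(\varepsilon H+\frac14\dot\varepsilon\dot I)$.
Hence $\ddot I=4H$, and the charges (\ref{DK}) are conserved.

To identify the propagating modes, set $g=0$ and expand around the solution
$\varrho=1$, $\up_i=0$, with $\psi=\ln\varrho$. At nonzero wave vector, the transverse
part of $\up_i$ decouples and vanishes by its equation of motion. The longitudinal
part can be traded for $\chi=\theta+\dot\psi$. The quadratic Lagrangian is then
\begin{eqnarray*}
\frac12\left[\left(\frac\chi2-\frac zd\dot\psi\right)^2+c_0\chi^2
+c_1\frac{d-1}{d}(\chi-\dot\psi)^2-\kappa\,\partial_i\psi\,\partial_i\psi\right].
\end{eqnarray*}
The first three terms are a positive definite form in $(\dot\psi,\chi)$.
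Eliminating $\chi$ reduces them to $Z\dot\psi^2$ with a constant $Z>0$. There
remains one scalar mode of positive energy, which obeys the wave equation
$Z\ddot\psi=\kappa\,\partial_i\partial_i\psi$.

For $2z\neq d$, one can pass to the field $\phi=\varrho^{\frac12}\rho$. If $\up_i$ is
set to zero, the Lagrangian in (\ref{Sf}) becomes a linear combination of
\begin{eqnarray*}
(\partial_t\phi)^2,\qquad \phi^{-\frac{4(2z-1)}{2z-d}}\partial_i\phi\,\partial_i\phi,\qquad
\phi^{-\frac{2(2z+d)}{2z-d}},
\end{eqnarray*}
which is the scalar field theory of \cite{Sne23}. The auxiliary field thus enlarges
the symmetry of that theory from the Lifshitz group to $G_z$, without adding a mode
to the linear spectrum. The action (\ref{Sf}) also covers the value $2z=d$.

\section{Conclusion}\label{Sec9}

We have realized the extended Lifshitz group in many-body mechanics,
hydrodynamics, and field theory for all $z\neq0$ and $d$. The last two cases
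answer the question raised in \cite{Sne23}. In the fluid, the conformal compensator
is a power of the volume per particle. The models (\ref{Smech}), (\ref{S}),
(\ref{Sf}) are of second order in time, have positive energy, and admit special
conformal transformations for any such $z$. For $z\neq1$, the latter symmetry
follows from scaling and boosts within the class of quadratic fluid Lagrangians.
The fluid equations are well posed and have global solutions with an arbitrary
initial density profile of the class considered.

The vector charges of these models vanish. Nonvanishing momentum is compatible
with an energy bounded from below only for $N=0$, or for $N=1$ and $z=1$. Both
cases occur, the first in (\ref{SN}) and the second in the ordinary monatomic gas.
If positivity is given up, the actions (\ref{SN}) provide nonvanishing vector
charges for every $N$.

Several questions remain open. We do not know whether all solutions of (\ref{eom})
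are global for $d\geq2$. The initial value problem was not studied for (\ref{SN}) or
for the nonlinear theory (\ref{Sf}). It would also be of interest to find out
whether $G_z$ survives quantization.

\end{document}
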